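\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A positive-energy completion of the exponential-metric gravity model,\\
with the post-Newtonian limit and tensor waves of GRT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Broekaert's model of gravitationally modified Lorentz transformations (GMLT) passes the four basic tests of General Relativity Theory (GRT) for test particles in a static exponential metric. We construct a Lagrangian theory for moving, self-gravitating matter in which that metric is the exact exterior of every static spherical body. The theory has {\it i)} all ten PPN parameters and the linearized field equations of GRT, {\it ii)} two tensor modes, travelling on the light cone, as its only radiation, {\it iii)} Einstein's quadrupole formula, {\it iv)} positive total energy, {\it v)} the universal bound $\Phi\ge e^{-3}$ on the affecting function. The last two results need neither symmetry nor weak fields. The construction extends, with a corresponding bound on $\Phi$, to every static isotropic metric that passes the four tests and obeys two monotonicity conditions. The full dynamics then agrees with GRT to the same post-Newtonian order as the static metric agrees with Schwarzschild's.
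\end{abstract}

\section{Introduction}

Gravitation can be described as a universal effect on rods and clocks. In the model of Broekaert \cite{B1} one function $\Phi=e^{-\kappa/r}$, with $\kappa>0$ the mass of the source, measures this effect. With $G=c'=1$ the observed line element is
\begin{equation}
ds^2=-e^{-2\kappa/r}dt^2+e^{2\kappa/r}d{\bf x}^2 . \label{exp}
\end{equation}
This metric, advocated earlier by Yilmaz \cite{Yilmaz}, has no horizon. It gives the observed light deflection, perihelion advance, radar delay and redshift. A sequel \cite{B2} adds a ``sweep'' velocity field and obtains the first post-Newtonian (1PN) motion of test bodies, without retardation or radiation.

The difficulty is to give (\ref{exp}) an acceptable dynamics. Within GRT it needs a scalar field of negative energy \cite{BNSV}. Rosen's bimetric theory \cite{Rosen} has exteriors of exponential type, but it predicts dipole radiation of negative energy \cite{WE}. Svidzinsky's vector theory \cite{Svid} has the metric (\ref{exp}) and the 1PN limit of GRT, but its waves have vector polarization and, classically, negative energy. Scalar models are still being developed \cite{Scalar}, but their radiating field is a scalar.

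There are also general methods for building a theory around a given vacuum metric \cite{Inverse}, or around a family of such metrics in spherical symmetry \cite{ZC}. They do not supply a positive energy theorem or the many-body dynamics of GRT. Preferred-frame theories with two modes are known \cite{MMG}, as are positive energy results for some preferred-frame theories \cite{GJ}. To our knowledge, no earlier theory combines the exterior (\ref{exp}) with positive energy and the weak-field and radiative predictions of GRT.

We give such a theory, and do so for a whole class of exteriors
\begin{equation}
ds^2=-\Phi(z)^2dt^2+A(z)^2d{\bf x}^2,\qquad z=\kappa/r . \label{profile}
\end{equation}
The \emph{profile} $(\Phi,A)$ is a pair of smooth positive functions on a neighbourhood of $[0,\infty)$. Put $\mu=-d\ln\Phi/dz$ and $\nu=d\ln A/dz$. We call the profile \emph{admissible} if
\begin{gather}
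\Phi=1-z+\tfrac12z^2+O(z^3),\qquad A=1+z+O(z^2), \label{tests}\\
\mu\ \ge\ \nu\ \ge\ \frac{2}{2+z}\qquad(z\ge0). \label{mono}
\end{gather}
Condition (\ref{tests}) says that the four basic tests are passed. Condition (\ref{mono}) says that $\Phi A$ does not increase and $A/(1+z/2)^2$ does not decrease. The exponential profile has $\mu=\nu=1$ and is admissible.

The ingredients are borrowed. The two scalar potentials come from the conformal treatment of GRT \cite{York}. The trace-free kinetic term is that of kinetic-conformal Ho\v{r}ava gravity \cite{BR}. The frames are those that Nester introduced to prove positivity of energy in GRT \cite{Nester}. Modifying gravity through the coupling to matter, while keeping two modes, is an idea of minimally modified gravity \cite{MMG}. The new step is to let the profile depend on the \emph{ratio} of the two potentials. This makes the exterior exact and provides the maximum principles behind the energy and redshift bounds.

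Section 2 defines the theory and derives its exact properties. Section 3 treats the experiments, using the customary formal post-Newtonian expansion. The Appendix recalls the properties of the frames and solves the scalar equations for data of any size.

\section{Dynamical modified Lorentz transformations}

\subsection{Space and time GMLT}

As in \cite{B1}, an unaffected observer $S_0$ supplies a preferred time $t$. The fields on $\mathbb R^3$ are two scalars $X\ge0$ and $Y>0$, a sweep velocity $w^i$, and three one-forms $\theta^I$. We write
\begin{equation}
z=\frac XY,\qquad \Phi=\Phi(z),\qquad a=Y^2A(z),\qquad \gamma_{ij}=\sum_I\theta^I_i\theta^I_j . \label{def}
\end{equation}
Norms, volume elements, $\nabla$ and $\Delta$ refer to $\gamma$. An affected observer $S'$ carried along by $w$ measures
\begin{equation}
dx'^I=a\,\theta^I_j\,(dx^j-w^jdt),\qquad dt'=\Phi\,dt . \label{gmlt}
\end{equation}
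Other affected observers at the same event are related to $S'$ by ordinary Lorentz transformations. All matter is minimally coupled to the metric $ds^2=-dt'^2+d{\bf x}'^2$. A particle therefore has the Hamiltonian $\Phi\sqrt{m^2+a^{-2}|p|^2}+w^ip_i$. For the exponential profile with $Y=1$, $w=0$ and $\theta^I=dx^I$, these are the GMLT and the Hamiltonian of \cite{B1}.

We impose Nester's four conditions on the coframe:
\begin{equation}
d\theta^I=B^{IJ}*\theta^J,\qquad B^{IJ}=B^{JI},\qquad B^{II}=0 . \label{nester}
\end{equation}
They fix its orientation and scale in terms of the conformal class of $\gamma$. They also imply (see the Appendix) that $\gamma$ has zero ADM mass and scalar curvature
\begin{equation}
R_\gamma=-|B|^2 . \label{R}
\end{equation}
Since $\Phi(z)$ is strictly decreasing, the physical metric and the time $t$ determine all the fields.

We consider \emph{regular} configurations, defined as follows. The fields are smooth on $\mathbb R^3$. The quantities $X$, $Y-1$, $w$, $\theta^I-dx^I$ and their time derivatives are $O(1/r)$, each spatial derivative gains a factor $1/r$, and $\partial_t\gamma=O(r^{-2})$. The conformal class of $\gamma$ contains an asymptotically flat metric of zero scalar curvature, as it must for maximal data in GRT \cite{Cantor}. Matter has compact support.

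\subsection{Lagrangian and field equations}

Let $k_{ij}$ be the trace-free part of $\frac12(\partial_t\gamma_{ij}+\nabla_iw_j+\nabla_jw_i)$. The theory is defined by
\begin{equation}
L=\frac1{16\pi}\int\Big[\frac{a^3}{\Phi}|k|^2-\Phi a\,|B|^2-2|\nabla X|^2+8|\nabla Y|^2\Big]+L_{\rm matter}, \label{L}
\end{equation}
varied subject to (\ref{nester}). With four multipliers for (\ref{nester}) the action is local. It contains no length scale and is invariant under time-dependent changes of the spatial coordinates.

Let $\rho$ and $\bar p$ be the energy density and the mean of the three principal pressures measured by $S'$. Define
\begin{equation}
\begin{aligned}
E_m&=\Phi a^3\rho, & E_k&=\frac{a^3|k|^2}{16\pi\Phi}, & E_B&=\frac{\Phi a|B|^2}{16\pi},\\
\Sigma_m&=3\Phi a^3\bar p, & \Sigma_k&=3E_k, & \Sigma_B&=-E_B .
\end{aligned} \label{sources}
\end{equation}
For each of the three components $c=m,k,B$ put $q_c=\mu E_c+\nu\Sigma_c$. Let $E$, $\Sigma$, $q$ be the sums over $c$. When $X$ and $Y$ vary, the terms of (\ref{L}) without $\nabla X$ and $\nabla Y$ change by the integral of
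\begin{equation}
-E\,\delta\ln\Phi+\Sigma\,\delta\ln a=\frac qY\,\delta X-\frac{qz-2\Sigma}{Y}\,\delta Y . \label{chain}
\end{equation}
The scalar field equations are thus
\begin{equation}
-\Delta X=\frac{4\pi q}{Y},\qquad -\Delta Y=\frac{\pi(qz-2\Sigma)}{Y}. \label{XY}
\end{equation}
Varying $w$ gives the momentum constraint
\begin{equation}
\nabla_jP^{ij}=-\tfrac12J^i,\qquad P^{ij}=\frac{a^3k^{ij}}{16\pi\Phi}, \label{mom}
\end{equation}
where $J_i$ is the canonical momentum of matter per unit $\gamma$-volume. Varying the conformal class gives the evolution equation for its conjugate momentum $P^{ij}$.

In the Legendre transform of (\ref{L}) the terms containing $w$ cancel by (\ref{mom}). The conserved energy is
\begin{equation}
H=\int E+W,\qquad W=\frac1{8\pi}\int\big(|\nabla X|^2-4|\nabla Y|^2\big). \label{H}
\end{equation}
Multiplying the equations (\ref{XY}) by $X$ and by $Y-1$ and integrating by parts, we find
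\begin{equation}
W=\frac12\int\Big[qz-\frac{Y-1}{Y}(qz-2\Sigma)\Big]=\int\Big[\Sigma+\frac{qz-2\Sigma}{2Y}\Big]. \label{W}
\end{equation}

\subsection{The Schwarzschild profile and GRT}\label{sec:gr}

For $z<2$ the Schwarzschild metric has the profile
\begin{equation}
\Phi_S=\frac{2-z}{2+z},\quad A_S=\Big(1+\frac z2\Big)^2,\quad \mu_S=\frac4{4-z^2},\quad \nu_S=\frac2{2+z}. \label{schw}
\end{equation}
Insert it in (\ref{L}) and put $\psi=Y+X/2$, $\chi=Y-X/2$. Then $\Phi=\chi/\psi$, and the physical spatial metric is $g=\psi^4\gamma$. By (\ref{R}),
\[
\Phi\sqrt g\,R_g=\sqrt\gamma\,\big(-\Phi a|B|^2-8\chi\Delta\psi\big).
\]
Integration by parts turns the last term into $8\nabla\chi\cdot\nabla\psi=8|\nabla Y|^2-2|\nabla X|^2$. Because $\gamma$ has zero mass, the surface term is a multiple of the ADM mass of $g$. Compactly supported variations of $g$ do not change it.

The extrinsic curvature of the slices satisfies $K_{ij}K^{ij}-K^2=\Phi^{-2}|k|^2-\frac23K^2$. Hence
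\begin{equation}
L=L_{\rm GRT}+\frac1{24\pi}\int\Phi\sqrt g\,K^2\,d^3x . \label{LGR}
\end{equation}
A solution of GRT with $K=0$ is therefore a solution of (\ref{L}).

Conversely, deform the slicing by $t\to t+f$, with $f$ of compact support. The action of GRT with its matter is unchanged, while $\delta K=-\Phi^{-1}D_i(\Phi^2D^if)$, where $D$ is the derivative of $g$. Stationarity gives $D_i(\Phi^2D^iK)=0$, so $K=0$ by the maximum principle. This mechanism is known from Ho\v{r}ava gravity \cite{BR}. \emph{With the Schwarzschild profile, the theory is GRT in maximal slicing.}

\subsection{Static field of a spherical source}

Take any admissible profile and a static spherical solution with $w=0$. Its slices are conformally Euclidean, so $\theta^I=dx^I$ in isotropic coordinates and $k=B=0$. Let $\Sigma^{ij}=\Phi a^5T^{ij}$, whose trace is $\Sigma$. The equilibrium condition for the matter is
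\[
\partial_j\Sigma^{ij}=-E\,\partial_i\ln\Phi+\Sigma\,\partial_i\ln a
=-\frac1{4\pi}\big(\Delta X\,\partial_iX-4\Delta Y\,\partial_iY\big),
\]
where the second form follows from (\ref{chain}) and (\ref{XY}). Equivalently, $\partial_j\tau^{ij}=0$ for
\begin{equation}
\tau^{ij}=\Sigma^{ij}+\frac1{4\pi}\Big[\partial_iX\partial_jX-4\partial_iY\partial_jY
-\tfrac12\delta_{ij}\big(|\nabla X|^2-4|\nabla Y|^2\big)\Big]. \label{tau}
\end{equation}
As $\tau^{ij}=O(r^{-4})$, we have $\int\tau^{ii}=\int\partial_j(x^i\tau^{ij})=0$. This says that $\int\Sigma=W$. Comparison with (\ref{W}) gives
\begin{equation}
\int\frac{qz-2\Sigma}{Y}=0 .
\end{equation}
The source of $Y$ has zero total charge. Outside the body both potentials are radial and harmonic, so
\begin{equation}
Y=1,\qquad X=\frac\kappa r,\qquad \kappa=\int\frac qY .
\end{equation}
\emph{The exterior of every static spherical body is exactly (\ref{profile}), whatever its mass and composition.}

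Conversely, any regular radial solution of (\ref{XY}) and of the equilibrium condition solves the whole theory. Only the variation of $\theta$ remains to be checked, and it gives $\delta L=\frac12\int\tau^{ij}\delta\gamma_{ij}$. A spherical divergence-free tensor is determined by its radial component. It therefore equals $(\partial_i\partial_j-\delta_{ij}\Delta)f$, where $df/dr=-r\tau^{rr}/2$ and $f=O(r^{-2})$. Two integrations by parts give $\delta L=\frac12\int f\,\delta R_\gamma$. This vanishes by (\ref{R}), since $B=0$.

For the exponential profile the spherical interiors of \cite{B1} are recovered as well. Let $X=-\ln\Phi$ solve the static equation of that paper, $-\Delta X=4\pi\sigma$, with a radial source $\sigma\ge0$. Take $Y=1$, $E=(1-X/2)\sigma$ and
\[
\Sigma^{ij}=\frac1{32\pi}(\partial_i\partial_j-\delta_{ij}\Delta)X^2
-\frac1{4\pi}\Big(\partial_iX\partial_jX-\tfrac12\delta_{ij}|\nabla X|^2\Big).
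\]
This stress vanishes where $X=\kappa/r$, has trace $X\sigma/2$, and makes (\ref{tau}) divergence-free. Then $q=\sigma$, and (\ref{XY}) holds. These bodies satisfy $0\le\bar p\le\rho$ when $X\le3/2$.

No scalar-tensor theory whose Einstein frame obeys the null energy condition can have this exterior. The Ricci tensor of (\ref{exp}) is $-2\,dz\otimes dz$ \cite{BNSV}. Rescale the metric by $u^{-2}$, with $u>0$ and $u\to1$ at infinity. Along an affinely parametrized scattering null geodesic of (\ref{exp}), the null Ricci component becomes $2\ddot u/u-2\dot z^2$. If it were nonnegative, $u$ would be convex and bounded on the whole line, hence constant. That would force $\dot z\equiv0$, which is false.

\subsection{Positivity of the energy}\label{sec:energy}

We now drop all symmetry and stationarity. We assume only that
\begin{equation}
0\le\bar p\le\rho . \label{ec}
\end{equation}
This holds for particles, for radiation, and for perfect fluids in any motion whose pressure lies between zero and their proper energy density. By (\ref{mono}), (\ref{sources}) and (\ref{ec}),
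\begin{equation}
q_c\ge\tfrac43\nu\Sigma_c\ge0\quad(c=m,k),\qquad q_B=(\mu-\nu)E_B\ge0,\qquad\Sigma_B\le0 . \label{signs}
\end{equation}
The function $\psi=Y+X/2$ obeys
\begin{equation}
-\Delta\psi=\frac\pi Y\big[(2+z)q-2\Sigma\big]. \label{psi}
\end{equation}
Since $(2+z)\nu\ge2$, each component contributes a nonnegative amount on the right. As $\psi\to1$ at infinity, we get $\psi\ge1$, that is
\begin{equation}
Y\ge\frac2{2+z}. \label{Ylow}
\end{equation}

By (\ref{H}) and (\ref{W}), $H$ is the integral of the sum over $c$ of $E_c+\Sigma_c+(q_cz-2\Sigma_c)/(2Y)$. For $c=m,k$ this expression equals
\[
E_c\Big(1+\frac{\mu z}{2Y}\Big)+\frac{\Sigma_c}{Y}\Big(Y-1+\frac{\nu z}2\Big).
\]
The last bracket is at least $\frac2{2+z}-1+\frac z{2+z}=0$. For $c=B$ the expression equals $(E_B+q_Bz/2)/Y$. Consequently
\begin{equation}
H\ \ge\ \int\Big(E_m+E_k+\frac{E_B}Y\Big)\ \ge\ 0 . \label{pos}
\end{equation}
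If $H=0$, there is no matter and $k=B=0$. Then $X=0$ and $Y=1$ by (\ref{XY}), and $\gamma$ is flat because $d\theta^I=0$. \emph{Every regular solution obeying (\ref{ec}), other than empty flat space, has positive energy.} The negative sign of $|\nabla Y|^2$ in (\ref{H}) thus does not lead to states of negative energy.

\subsection{Lower bound on the affecting function}\label{sec:bound}

For a constant $z_*>2$ put $V=z_*Y-X$. By (\ref{XY}),
\begin{equation}
-\Delta V=\frac\pi Y\big[(z_*z-4)q-2z_*\Sigma\big]. \label{V}
\end{equation}
The set where $V<0$ is open and bounded, and $z>z_*$ on it. By (\ref{signs}), the right side of (\ref{V}) is nonnegative there provided that
\[
\tfrac43\,\nu(z)\,(z_*z-4)\ge2z_*\qquad\text{for } z\ge z_* .
\]
For $\nu=1$ this holds with $z_*=3$. For every admissible profile it holds with $z_*=8$, because $(8z-4)/(2+z)\ge6$ when $z\ge8$.

On that set $V$ would then be superharmonic and negative, with zero boundary values. The set is therefore empty. \emph{Every regular solution obeying (\ref{ec}) satisfies, at each point and time,}
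\begin{equation}
\Phi\ge e^{-3}\ \ \text{(exponential profile)},\qquad \Phi\ge\Phi(8)>0\ \ \text{(any admissible profile)}. \label{bound}
\end{equation}
In \cite{B1} the function $\Phi$ is positive but can be arbitrarily small. The bound (\ref{bound}) is independent of the source.

\subsection{Tensorial rank and speed of the radiation}

No time derivatives of $X$, $Y$ or $w$ occur in (\ref{L}). The conformal class has five components, and spatial covariance with (\ref{mom}) removes three of them. Two degrees of freedom remain once (\ref{XY}) is solved for $X$ and $Y$. Near flat space the solution is locally unique, because the linearization of (\ref{XY}) there is a pair of Laplacians.

To find the speed, perturb any solution in a vacuum region by a wave of wavelength $\lambda\to0$. Write
\[
\delta\theta^I=(s_{IJ}+\varphi\,\delta_{IJ}+\epsilon_{IJK}\,\xi_K)\,\theta^J ,
\]
with $s$ symmetric and trace-free. Choose the spatial coordinates so that $s$ is transverse. Up to undifferentiated terms, (\ref{nester}) reads
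\[
{\rm div}\,\xi=0,\qquad {\rm curl}\,\xi+2\nabla\varphi=0 .
\]
This system is elliptic, so $\varphi$ and $\xi$ are $O(\lambda s)$, and $\delta B={\rm curl}\,s+O(s)$. Equations (\ref{XY}) and (\ref{mom}) are elliptic of second order in $\delta X$, $\delta Y$ and $\delta w$. For transverse $s$ their sources contain at most one derivative of $s$. These perturbations are therefore $O(\lambda s)$ too.

The terms of order $\lambda^{-2}$ in the second variation of (\ref{L}) are then
\[
\frac1{16\pi}\int\Big[\frac{a^3}\Phi\big|(\partial_t+w^i\partial_i)s\big|^2-\Phi a\,|\nabla s|^2\Big].
\]
Both coefficients are positive for every $z$. A wave of frequency $\omega$ and wave covector $\ell_i$ satisfies
\begin{equation}
(\omega-w^i\ell_i)^2=\frac{\Phi^2}{a^2}\,\gamma^{ij}\ell_i\ell_j ,
\end{equation}
which is the null condition for (\ref{gmlt}). \emph{The two modes are transverse trace-free tensor waves. They travel on the light cone, in strong fields as well as weak ones.}

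\section{Celestial mechanical and radiative GRT experiments}

\subsection{Order of agreement with GRT}\label{sec:order}

Expand (\ref{L}) about flat space. Its quadratic gravitational part and its linear coupling to matter involve the profile only through $\mu(0)=\nu(0)=1$. By Section \ref{sec:gr}, the linearized theory is that of GRT for every conserved source, whatever its internal velocities.

For a bound system of unit size and typical speed $\varepsilon$, the usual orders are
\[
z,\,E=O(\varepsilon^2),\qquad w,\,k=O(\varepsilon^3),\qquad \Sigma,\,Y-1,\,\gamma-\delta=O(\varepsilon^4).
\]
The Newtonian Lagrangian is of order $\varepsilon^4$. Suppose that the static metric agrees with Schwarzschild's through $n$PN order:
\begin{equation}
\ln(\Phi/\Phi_S)=O(z^{n+2}),\qquad\ln(A/A_S)=O(z^{n+1}). \label{match}
\end{equation}
Compare the two Lagrangians at the same $X,Y,w,\theta$ and matter variables. The profile enters only through $\Phi$ and $a$. The leading difference is therefore
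\begin{equation}
\int\big[-E\ln(\Phi/\Phi_S)+\Sigma\ln(A/A_S)\big]=O(\varepsilon^{2n+6}),
\end{equation}
which is of order $(n+1)$PN. Likewise, the sources of the field equations and the forces on matter change by a relative amount $O(\varepsilon^{2n+2})$. \emph{Agreement for static test-particle motion through $n$PN order implies agreement of the full dynamics through $n$PN order.}

Condition (\ref{tests}) is (\ref{match}) with $n=1$. For the exponential profile no theory can do better. At impact parameter $b$, the second-order light deflection \cite{ES} in (\ref{exp}) is $4\pi\kappa^2/b^2$, against $\frac{15}4\pi\kappa^2/b^2$ in GRT.

\subsection{The PPN parameters and frame dragging}

The case $n=1$ can be checked directly. Put $U=-\ln\Phi=X+O(\varepsilon^6)$ and $U_i=w^i/4$. The metric is
\[
g_{00}=-e^{-2U}+O(\varepsilon^6),\quad g_{0i}=-4U_i+O(\varepsilon^5),\quad g_{ij}=e^{2U}\delta_{ij}+O(\varepsilon^4).
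\]
We have $E_m=(\Phi a)^3T^{00}$, and both $\Phi a$ and $\mu$ are $1+O(\varepsilon^4)$. To the required order, (\ref{XY}) and (\ref{mom}) become
\begin{equation}
\Delta U=-4\pi(T^{00}+T^{ii}),\qquad \Delta U_i+\tfrac13\partial_i\partial_jU_j=-4\pi T^{0i}. \label{1pn}
\end{equation}
The divergence of the second equation, with mass conservation, gives $3\partial_tU+4\partial_jU_j=0$. For a metric of the above form, the 1PN equations of GRT are \cite{DSX}
\begin{align*}
\Delta U+\partial_t(3\partial_tU+4\partial_jU_j)&=-4\pi(T^{00}+T^{ii}),\\
\Delta U_i-\partial_i(\partial_jU_j+\partial_tU)&=-4\pi T^{0i}.
\end{align*}
They follow from (\ref{1pn}). The PPN parameters are thus $\beta_{\rm PPN}=\gamma_{\rm PPN}=1$, with the other eight equal to zero. In particular, frame dragging has its GRT value. There is no Nordtvedt effect and no preferred-frame effect at this order.

\subsection{Wave emission and orbital decay}

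Choose coordinates in which $\gamma_{ij}=\delta_{ij}+h_{ij}+O(h^2)$, with $h$ transverse and trace-free (TT). The cross term between $\partial_th$ and $\partial w$ in $|k|^2$ integrates to zero. The leading terms of (\ref{L}) that contain $h$ are
\[
\int\Big[\frac{|\partial_th|^2-|\nabla h|^2}{64\pi}+\frac12h_{ij}\tau^{ij}\Big],\qquad
\tau^{ij}=T^{ij}+\frac1{4\pi}\Big(\partial_iU\partial_jU-\tfrac12\delta_{ij}|\nabla U|^2\Big).
\]
Hence $(\partial_t^2-\Delta)h_{ij}=16\pi\tau_{ij}^{TT}$. The source includes the gravitational stress, as is needed for a self-gravitating binary.

The Newtonian equations of motion are $\partial_t\rho+\partial_iJ^i=0$ and $\partial_tJ^i+\partial_j\tau^{ij}=0$. They give $\int\tau^{ij}=\frac12\partial_t^2\int\rho x^ix^j$. Let $Q_{ij}$ be the trace-free part of $\int\rho x^ix^j$. The outgoing solution in the wave zone is
\begin{equation}
h_{ij}=\frac2r\,\ddot Q_{ij}^{TT}(t-r).
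\end{equation}
Its energy flux is $|\partial_th|^2/32\pi$. Integration over a sphere gives the luminosity
\begin{equation}
\mathcal P=\tfrac15\big\langle\dddot Q_{ij}\dddot Q_{ij}\big\rangle ,
\end{equation}
which is Einstein's quadrupole formula.

The other potentials obey elliptic equations. Their fluxes, such as $\partial_tX\,\partial_rX$, fall off as $r^{-3}$ and carry away no energy. By Section \ref{sec:order}, for a source of mass $M$ their $1/r$ parts differ from those of GRT by $O(M\varepsilon^4/r)$, whereas $h=O(M\varepsilon^2/r)$. The leading response of a detector is therefore also that of GRT.

\subsection{Strongly self-gravitating bodies}

For the exponential profile a static body has $H=\int(E+\Sigma)$ and $\kappa=\int(E+\Sigma)/Y$. These can differ at second order in the compactness. Boost invariance is not protected at that order either. We have not confronted these effects with the timing of neutron stars, and such data may well exclude this profile.

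Other admissible profiles avoid them. Fix any $z_0<2$ and take $\nu=\nu_S$. Let $\mu\ge\nu$ be smooth on $[0,\infty)$ and equal to $\mu_S$ on $[0,z_0]$. The static metric has no horizon, and (\ref{pos}) and (\ref{bound}) hold. By Section \ref{sec:gr}, the regular solutions with $z<z_0$ everywhere are \emph{exactly} the regular, maximally sliced solutions of GRT whose lapse exceeds $(2-z_0)/(2+z_0)$. This threshold can be made as small as desired.

\section{Conclusions}

The static test-particle model of \cite{B1} is an exact sector of the Lagrangian theory (\ref{L}). That theory has the full 1PN limit, the tensor waves and the quadrupole formula of GRT. Its energy is positive, and its affecting function is bounded away from zero. The same holds for every admissible profile, and the agreement with GRT improves order by order with that of the static metric. Within this class, passing the four basic tests is enough for a static metric to have such a completion.

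The completed theory is no longer purely scalar, and it keeps a preferred time and instantaneous potentials. Its exact results concern regular slices on which the coframe (\ref{nester}) exists. We have not proved well-posedness of the evolution, stability of stars, or uniqueness of $X$ and $Y$ in strong fields. The bound (\ref{bound}) limits the redshift of bodies at rest. It does not by itself exclude an event horizon in dynamical collapse.

\appendix
\section{Appendix}

\subsection*{The special coframe}

The facts in this subsection are known \cite{Nester,DMH}. Let $g_0$ be an asymptotically flat metric on $\mathbb R^3$ with zero scalar curvature. The three-dimensional Dirac equation has a unique solution $\eta_0$ tending to a given constant unit spinor \cite{Witten}. Suppose that $\eta_0$ has no zero. This holds for all conformal classes near the Euclidean one. By conformal covariance, $\eta=\eta_0/|\eta_0|$ solves the Dirac equation of $\gamma=|\eta_0|^2g_0$.

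In the orthonormal frame $e_I$ in which $\eta$ has constant components, $\nabla_I\eta=\frac12\Gamma_{IJ}\,e_J\cdot\eta$, where $\Gamma$ is the matrix of connection coefficients. The Dirac equation says that $\Gamma$ is symmetric and trace-free. This is equivalent to (\ref{nester}), and then $B=\Gamma$ up to a conventional sign. Conversely, a coframe obeying (\ref{nester}) defines such a spinor, so it is unique in its conformal class. The Lichnerowicz identity
\[
\tfrac12\Delta|\eta|^2=|\nabla\eta|^2+\tfrac14R_\gamma|\eta|^2
\]
gives (\ref{R}). By Witten's formula, the ADM mass of $\gamma$ is proportional to the integral of the right side, so it vanishes.

\subsection*{Existence of the scalar potentials}

For the exponential profile we show that (\ref{XY}) can be solved with no smallness assumption. The data are a regular coframe, together with $P^{ij}=O(r^{-2})$ and canonical matter variables obeying (\ref{mom}). They determine a function $\mathcal E(x,a)$, assumed smooth, such that
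\[
E_m+E_k=\Phi\,\mathcal E,\qquad \Sigma_m+\Sigma_k=-\Phi\,a\,\partial_a\mathcal E .
\]
The gravitational part of $\mathcal E$ is $16\pi a^{-3}|P|^2$. We assume (\ref{ec}) for all $a$, so that $0\le-a\partial_a\mathcal E\le3\mathcal E$. Put $\mathcal E_0(x)=\mathcal E(x,1)$, which is $O(r^{-4})$.

Here $q_B=0$ and $E_B=Y^2|B|^2/16\pi$. With $Y=\psi-X/2$, equations (\ref{XY}) and (\ref{psi}) become
\begin{equation}
-\Delta X=f_1,\qquad-\Delta\psi=f_2+\tfrac18|B|^2Y, \label{fix}
\end{equation}
where $f_1=4\pi q/Y$ and $f_2=\pi(2\Phi\mathcal E+qz)/Y$.

Suppose that $X\ge0$, $\psi\ge1$ and $Y>0$. Then $1/Y\le1+z/2$ and $a=Y^2e^z\ge1$. Hence $\mathcal E\le\mathcal E_0$ and $q\le4e^{-z}\mathcal E_0$, and
\begin{equation}
0\le f_1,\,f_2\le16\pi(1+z/2)^2e^{-z}\,\mathcal E_0\le16\pi\mathcal E_0 . \label{f}
\end{equation}
If $Y\downarrow0$ with $\psi\ge1$, then $z\to\infty$. So $f_1$ and $f_2$ extend continuously by zero to $Y\le0$. In the last term of (\ref{fix}) we replace $Y$ by $Y_+=\max(Y,0)$, which is at most $\psi$.

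Let $u^4\gamma$ be the scalar-flat metric in the conformal class, with $u>0$ and $u\to1$. By (\ref{R}), $\Delta u+\frac18|B|^2u=0$. Solve $-\nabla\cdot(u^2\nabla v)=16\pi u\,\mathcal E_0$ with $v\to1$. Then $v\ge1$, and $\bar\psi=uv$ satisfies
\[
-\Delta\bar\psi=16\pi\mathcal E_0+\tfrac18|B|^2\bar\psi,\qquad\bar\psi\ge1 .
\]

Let $\mathcal G$ be the positive Green operator of $-\Delta$. Consider the closed convex set of continuous pairs with $0\le X\le16\pi\mathcal G\mathcal E_0$ and $1\le\psi\le\bar\psi$. By (\ref{f}), it is mapped into itself by
\[
(X,\psi)\longmapsto\Big(\mathcal Gf_1,\ 1+\mathcal G\big(f_2+\tfrac18|B|^2Y_+\big)\Big).
\]
All the sources are dominated by one bounded function that is $O(r^{-4})$. The images are therefore equicontinuous and approach $(0,1)$ uniformly at infinity. So the map is compact in the supremum norm, and it is continuous by dominated convergence. Schauder's theorem gives a fixed point.

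It remains to remove the truncation. Where $Y\le0$ both sources vanish. Where $Y>0$ equation (\ref{V}) holds. Thus $3Y-X$ is superharmonic wherever it is negative, and $3Y\ge X$ as in Section \ref{sec:bound}. Together with $\psi\ge1$ this gives $Y\ge2/5$. The fixed point therefore solves (\ref{XY}), and it is smooth by elliptic regularity.

\end{document}
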